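\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\renewcommand{\qedsymbol}{Q.E.D.}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hI}{\widehat I}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bE}{\mathbf{E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
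\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\soc}{soc}

\title[Homomorphisms between standard modules]
{On Homomorphisms between Standard Modules of Quantum Loop Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quantum loop algebra, standard module, quiver variety, root of unity}
\subjclass{17B37}

\begin{document}
\begin{abstract}
We prove analogues of the theorems of Verma and of
Bernstein--Gelfand--Gelfand for the standard modules over a quantum loop
algebra of type $ADE$. The quantum parameter is arbitrary, and may be a
root of unity. Every non-zero homomorphism between standard modules is
injective, and its existence is decided by the dominance order on
monomials. The parameters at which it is always unique up to a scalar
are determined. We deduce which simple modules occur in a standard module
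and in its socle, and when a standard module is irreducible.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper is concerned with the standard modules over a quantum loop
algebra $U_\eps(L\g)$, where $\g$ is of type $ADE$ and $\eps$ is any
non-zero complex number. It consists of two parts, on the strata of
graded and cyclic quiver varieties, and on the homomorphisms between
standard modules.

In \cite{N2}, H.~Nakajima attached to each dominant monomial $m$ a
finite-dimensional module $M(m)$, called standard, with a unique simple
quotient $L(m)$. If $\eps$ is not a root of unity, $M(m)$ is an ordered
tensor product of fundamental representations (\cite{VV}), and is the
Weyl module of Chari--Pressley (\cite{CP2,N4}). These modules play the
role of Verma modules. For the latter, two properties are classical.
\begin{itemize}
\item[(a)] A non-zero homomorphism between Verma modules is injective,
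and is unique up to a scalar (\cite{V}).
\item[(b)] There is a combinatorial criterion for the existence of such
a homomorphism, and the same criterion gives the composition factors
(\cite{BGG}).
\end{itemize}
We shall decide how far they hold for standard modules. Write $m'\le m$
if $m/m'$ is a product of the monomials $A_{i,a}$, the analogues of the
simple roots (see \S\,\ref{ss:mon}).

\begin{mainthm}
Let $\g$ be of type $ADE$ and let $\eps\in\C^\times$.
\begin{enumerate}
\item Every non-zero homomorphism $M(m')\to M(m)$ is injective.
\item Such a homomorphism exists if and only if $L(m')$ is a composition
factor of $M(m)$, and if and only if $m'\le m$.
\item One has $\dim\Hom(M(m'),M(m))\le1$ for all $m,m'$ if and only if
the $A_{i,a}$ are multiplicatively independent. This holds if $\eps$ is
not a root of unity, and also if the order of $\eps^2$ is prime to the
Coxeter number.
\end{enumerate}
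\end{mainthm}

It follows that the socle of $M(m)$ is a direct sum of irreducible
standard modules, and that $M(m)$ is irreducible exactly when $m$ is
minimal among the dominant monomials. Both (i) and (ii) fail in type
$B_2$.

Let us recall what was known. For $\g$ of type $A$ and $\eps$ not a root
of unity, M.~Brito and V.~Chari \cite{BC} proved the analogue of (a) and
determined the socle. For $\g$ of type $ADE$ and $\eps$ not a root of
unity, the criterion for composition factors follows from
\cite[\S14]{N2} and the description of the strata of graded quiver
varieties (see \cite{LP,KS}). For $\eps=1$, embeddings come from the
realization of Weyl modules as Demazure modules (\cite{FL}). At a general
root of unity the multiplicities are computed by the algorithm of
\cite{N3}; see also \cite{CP1,FM,JM}. As far as we know, (i) and (iii)
are new in types $D$ and $E$ even for generic $\eps$, and (ii) is new in
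these types at roots of unity other than $\pm1$.

In the first part, we prove that a graded or cyclic quiver variety has a
regular point if and only if its monomial is dominant
(Theorem~\ref{th:exist}). At a root of unity the underlying quiver has
oriented cycles, so one cannot construct such a point by going through
the vertices in order. We use instead an inequality of
Golod--Shafarevich type.

In the second part, we show that the homology class of such a point
generates a standard submodule. This rests on the theorem of
K.~McGerty and T.~Nevins \cite{MN} on tautological classes. An arbitrary
homomorphism is then compared with these embeddings by means of Borel's
fixed point theorem.

\medskip
The sections are arranged as follows. In \S\,\ref{sec:rev} we state the
results of \cite{N2,MN} that we need. The first part occupies
\S\,\ref{sec:exist}. After studying the classes of points in
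\S\,\ref{sec:point}, we prove the theorem in \S\,\ref{sec:main}. In
\S\,\ref{sec:fund} we list the roots of unity at which a fundamental
standard module of type $D_n$ is reducible. The last section contains the
counterexample in type $B_2$.

\section{Review on standard modules}\label{sec:rev}
Our references for this section are \cite{N2,N3}. Homology and cohomology
have complex coefficients.

\subsection{Monomials}\label{ss:mon}
Let $\g$ be a simple Lie algebra of type $ADE$, with Coxeter number $h$.
Let $I$ be the set of vertices of its Dynkin diagram, and write $i\sim j$
if $i$ and $j$ are adjacent. Fix $\eps\in\C^\times$.

Set $\hI=I\times\C^\times$, and let $\cD$ be the set of finitely
supported functions $\hI\to\Z_{\ge0}$. Inequalities between functions are
meant pointwise. For a finitely supported function $v$ on $\hI$, set
\begin{equation}\label{eq:C}
(Cv)(i,a)=v(i,a\eps)+v(i,a\eps^{-1})-\sum_{j\sim i}v(j,a).
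\end{equation}
Let $Y_{i,a}$ be indeterminates, and
\[
A_{i,a}=Y_{i,a\eps}Y_{i,a\eps^{-1}}\prod_{j\sim i}Y_{j,a}^{-1}.
\]
We write $Y^w=\prod Y_{i,a}^{w(i,a)}$ and $A^v=\prod A_{i,a}^{v(i,a)}$,
so that $A^v=Y^{Cv}$. The monomials $Y^w$ with $w\in\cD$ are called
\emph{dominant}. We write $m'\le m$ if $m=m'A^v$ for some $v\in\cD$. This
is a partial order, since the Cartan matrix is invertible.

\begin{definition}
We call $\eps$ \emph{non-resonant} if the $A_{i,a}$ are multiplicatively
independent, that is, if $C$ is injective.
\end{definition}

\begin{lemma}\label{lem:res}
If $\eps$ is not a root of unity, or if the order of $\eps^2$ is prime to
$h$, then $\eps$ is non-resonant.
\end{lemma}
\begin{proof}
In the first case, let $v\ne0$. Choose $(i,b)$ such that $v(i,b)\ne0$ and
$v(j,b\eps^k)=0$ for all $j\in I$ and $k>0$. Then
$(Cv)(i,b\eps)=v(i,b)\neq0$.

In the second case, apply the Fourier transform on each coset of the
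finite group $\langle\eps\rangle$. Then $C$ becomes a direct sum of
matrices $\zeta+\zeta^{-1}-J$, where $\zeta\in\langle\eps\rangle$ and $J$
is the adjacency matrix of the diagram. The eigenvalues of $J$ are
$2\cos(\pi e/h)$, where $e$ runs over the exponents of $\g$, and $0<e<h$.
So if one of these matrices is singular, then $\zeta^2\ne1$ and
$(\zeta^2)^h=1$. This is impossible, as $\zeta^2$ is a power of $\eps^2$.
\end{proof}

\subsection{Quantum loop algebras}
Let $U=U_\eps(L\g)$ be the specialization at $q=\eps$ of the restricted
integral form of the quantum loop algebra (\cite{CP1}, \cite[\S1]{N2}).
It has a triangular decomposition $U=U^-U^0U^+$. The subalgebras $U^+$
and $U^-$ are generated by the divided powers $e_{i,r}^{(n)}$ and
$f_{i,r}^{(n)}$ of the Drinfeld generators. The commutative subalgebra
$U^0$ contains the coefficients of the series $p_i^+(z)$ of
\cite[\S1]{N2}.

The \emph{$\ell$-weight space} of a finite-dimensional module attached to
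a monomial $Y^u$ is the subspace where each $p_i^+(z)$ has the generalized
eigenvalue $\prod_a(1-a/z)^{u(i,a)}$. An \emph{$\ell$-highest weight
vector} is an eigenvector $\xi$ of $U^0$ killed by all $e_{i,r}^{(n)}$
with $n>0$. It satisfies $U\xi=U^-\xi$. A finite-dimensional simple
module (always of type $1$) is generated by such a vector. Its
$\ell$-weight $m$ is dominant and determines the module, which we denote
by $L(m)$.

\subsection{Graded and cyclic quiver varieties}
Let $V$ and $W$ be $\hI$-graded vector spaces of graded dimensions
$v,w\in\cD$. Let $\bE$ be the vector space of the triples
$(B,\alpha,\beta)$ of families of linear maps
\begin{gather*}
B_{ji}\colon V_i(a)\to V_j(a\eps^{-1})\quad(j\sim i),\\
\alpha_i\colon W_i(a)\to V_i(a\eps^{-1}),\qquad
\beta_i\colon V_i(a)\to W_i(a\eps^{-1}).
\end{gather*}
Choose signs $s_{ij}=-s_{ji}$ for $i\sim j$. A point of $\bE$ gives the
sequences
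\begin{equation}\label{eq:cx}
C_{i,a}\colon\quad
V_i(a\eps)\xrightarrow{\ \sigma_{i,a}\ }
W_i(a)\oplus\bigoplus_{j\sim i}V_j(a)
\xrightarrow{\ \tau_{i,a}\ }V_i(a\eps^{-1}),
\end{equation}
where $\sigma_{i,a}=(\beta_i,(B_{ji})_j)$ and
$\tau_{i,a}=\alpha_i+\sum_js_{ij}B_{ij}$. We put the middle term in
degree $0$. The Euler characteristic of \eqref{eq:cx} is then
$(w-Cv)(i,a)$.

Set $\mu=(\tau_{i,a}\sigma_{i,a})_{i,a}$. A point of $\mu^{-1}(0)$ is
\emph{stable} if no non-zero $B$-invariant graded subspace of $V$ lies in
$\Ker\beta$. It is \emph{regular} if, in addition, no proper
$B$-invariant graded subspace contains $\im\alpha$.

Let $\Pi$ be the preprojective algebra of the Dynkin diagram, defined by
the relations $\sum_js_{ij}B_{ij}B_{ji}=0$. Recall that $\Pi$ is
finite-dimensional, so that all sufficiently long paths vanish in it.

\begin{lemma}\label{lem:stable}
A point of $\mu^{-1}(0)$ is stable if and only if all the $\sigma_{i,a}$
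are injective. A stable point is regular if and only if all the
$\tau_{i,a}$ are surjective.
\end{lemma}
\begin{proof}
The kernel of $\sigma_{i,a}$ is $B$-invariant and lies in $\Ker\beta$.
Conversely, a $B$-invariant graded subspace of $\Ker\beta$ is a
$\Pi$-module. If it is non-zero, it therefore contains a non-zero
homogeneous vector killed by $B$, and this vector lies in the kernel of
some $\sigma_{i,a}$. The second assertion is dual.
\end{proof}

Let $\fM(v,w)$ be the quotient of the set of stable points by the group
of graded automorphisms of $V$. It is a smooth variety, possibly empty.
It carries tautological vector bundles $V_i(a)$, trivial bundles
$W_i(a)$, and complexes $C_{i,a}$. Set $\fM(w)=\bigsqcup_v\fM(v,w)$.

Let $X$ be the disjoint union, over all dimension vectors, of the
ordinary quiver varieties with the framing $W$. The grading of $W$ and
the number $\eps$ define an element $s$ of a maximal torus $T$ of
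$\prod_iGL(W_i)\times\C^\times$, and $\fM(w)$ is the fixed point set of
$s$ in $X$. Let $\pi\colon\fM(w)\to X_0$ be the restriction of the
projective morphism from $X$ to the affine quiver variety $X_0$. Set
$\fL(w)=\pi^{-1}(0)$.

\subsection{Tautological classes}
Set $\cR=H^*(\fM(w))$, and let $\C_s$ be the $R(T)$-module given by
evaluation at $s$. By the localization theorem and \cite[\S7]{N2},
restriction to $\fM(w)$ and the Chern character give an isomorphism of
algebras
\[
K^T(X)\otimes_{R(T)}\C_s\simeq\cR.
\]
For $r\in\Z$, it sends the Adams operation $\psi^r(V_i)$ to
\begin{equation}\label{eq:D}
D_{i,r}=\sum_{a}\sum_{k\ge0}a^rr^k\ch_k(V_i(a)).
\end{equation}
In particular $D_{i,0}$ is the rank of $V_i$.

\begin{theorem}[\cite{MN}]\label{th:MN}
The $T$-equivariant $K$-theory of each of the quiver varieties composing
$X$ is spanned over $R(T)$ by the bundles associated with the
representations of $\prod_iGL(V_i)$.
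\end{theorem}

\begin{corollary}\label{cor:taut}
The algebra $\cR$ is generated by the $D_{i,r}$. Hence $H^*(\fM(v,w))$ is
generated by the $\ch_k(V_i(a))$ with $k>0$, and $\fM(v,w)$ is connected
if it is not empty.
\end{corollary}
\begin{proof}
The $D_{i,0}$ separate the quiver varieties composing $X$. Over $\C$, the
power sums of positive and negative degrees generate the symmetric
Laurent polynomials. So the first assertion follows from
Theorem~\ref{th:MN}. The others follow from \eqref{eq:D}, because
$\ch_0(V_i(a))$ is constant on $\fM(v,w)$.
\end{proof}

\subsection{Standard modules}
For $x\in\pi(\fM(w))$, Nakajima defined a $U$-module structure on
$M_x=H_*(\pi^{-1}(x))$. The \emph{standard module} with $\ell$-highest
weight $Y^w$ is $M(Y^w)=M_0$. It is the specialization at $s$ of the
equivariant $K$-group of the fiber of $X\to X_0$ over $0$. The following
statements hold for every $\eps$.

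\begin{theorem}[\cite{N2,N3}]\label{th:N}
\hfill
\begin{enumerate}
\item Each element of $U$ acts on all the $M_x$ by convolution with one
and the same Borel--Moore homology class of
$\fM(w)\times_{X_0}\fM(w)$.
\item The inclusion $\fL(w)\subset\fM(w)$ is a homotopy equivalence.
\item Let $p\in\fM(v,w)$ be regular, and set $x=\pi(p)$ and $w'=w-Cv$.
Then $\pi^{-1}(x)\simeq\fL(w')$, and the classes of the bundles $V_i(a)$
on the two sides differ by trivial bundles. The class $[p]\in M_x$ is an
$\ell$-highest weight vector generating $M_x$, and
$M_x\simeq M(Y^{w'})$.
\item For $r>0$, the coefficient of $z^{-r}$ in $-r\log p_i^+(z)$ acts
on $M_0$ by the cap product with
$\sum_{a,k}a^rr^k\ch_k(C_{i,a})$.
\item Let $P_{i,n}\subset X\times X$ be the Hecke correspondence of the
pairs $V'\subset V$ such that $V/V'$ has dimension $n$ and is supported
at $i$. There is an equivariant line bundle $\mathcal L$ on $P_{i,n}$
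with the following property. The convolutions with
$\mathcal L\otimes F(V/V')$, for all $i$, $n$ and $F\in R(GL_n)$,
together with the projections to the weight spaces, generate the same
subalgebra of $\End(M_0)$ as do $U^-$ and these projections.
\end{enumerate}
\end{theorem}

For (i) and (iv), see \cite[\S\S9, 13]{N2}. For (ii), see
\cite[\S4]{N2}. Statement (iii) comes from the transversal slice
\cite[\S3.3]{N2} and from \cite[\S13.3]{N2}; see also \cite{N3}.
Statement (v) is the computation of products of divided powers by
Hall--Littlewood polynomials in \cite[\S12]{N2}.

By (ii) we identify, for $m=Y^w$,
\begin{equation}\label{eq:dec}
M(m)=H_*(\fM(w))=\bigoplus_vH_*(\fM(v,w)).
\end{equation}
Thus $M(m)$ is the dual of $\cR$ as an $\cR$-module. By (iv), the summand
indexed by $v$ has $\ell$-weight $mA^{-v}$.

\section{Existence of regular points}\label{sec:exist}

\subsection{A numerical lemma}
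The following lemma is obvious if $\eps$ has infinite order. Its proof in
general uses the counting argument of Golod and Shafarevich \cite{GS}.

\begin{lemma}\label{lem:num}
Let $t\in\cD$ be non-zero. Then there exists $(i,a)\in\hI$ such that
$t(i,a\eps)>0$ and $(Ct)(i,a)>0$.
\end{lemma}
\begin{proof}
Let $S$ be the support of $t$. We make $S$ a finite quiver by drawing an
arrow $(i,b)\to(j,b\eps^{-1})$ whenever $i\sim j$ and both ends lie in
$S$. Set $\theta(i,b)=(i,b\eps^{-2})$. If $x=(i,b)$ and $\theta x$ lie in
$S$, let $\rho_x$ be the sum of the paths
$x\to(j,b\eps^{-1})\to\theta x$ in $S$, with the coefficients $s_{ij}$.
Let $\Lambda$ be the path algebra of $S$ modulo the $\rho_x$.

A $\Lambda$-module becomes a $\Pi$-module when we forget the grading by
$\C^\times$. A path of $S$ starting at $x$ then acts on the component of
degree $x$ in the same way as its image in $\Pi$. Applying this to the
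regular representation, we see that all long paths vanish in $\Lambda$.
Hence $\Lambda$ is finite-dimensional.

Let $\Lambda_y$ be the span of the paths ending at $y$, and set
$d(y)=\dim\Lambda_y$. For $y\notin S$ we set $\Lambda_y=0$. By the
presentation of $\Lambda$, each $y\in S$ gives an exact sequence
\[
\Lambda_{\theta^{-1}y}\longrightarrow\bigoplus_{x\to y}\Lambda_x
\longrightarrow\Lambda_y\longrightarrow\C\longrightarrow0 .
\]
Here the second map appends the last arrow, the first map is given by the
relation ending at $y$, and $\C$ is spanned by the trivial path.
Therefore
\[
d(y)+d(\theta^{-1}y)-\sum_{x\to y}d(x)\ge1\qquad(y\in S).
\]
Multiplying by $t(y)$ and summing over $y$, we obtain
\[
\sum_{x\in S}d(x)\Bigl(t(x)+t(\theta x)-\sum_{x\to y}t(y)\Bigr)>0 .
\]
So the bracket is positive for some $x=(i,a\eps)\in S$. By \eqref{eq:C}
it is equal to $(Ct)(i,a)$.
\end{proof}

\subsection{Existence theorem}

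\begin{theorem}\label{th:exist}
Let $v,w\in\cD$. Then $\fM(v,w)$ contains a regular point if and only if
$w-Cv\ge0$.
\end{theorem}

At a regular point, \eqref{eq:cx} has cohomology only in degree $0$ by
Lemma~\ref{lem:stable}. Hence the condition is necessary. We prove its
sufficiency in three steps.

\begin{lemma}\label{lem:nonempty}
If $w-Cv\ge0$, then $\fM(v,w)$ is not empty.
\end{lemma}
\begin{proof}
The variety $\fM(0,w)$ is a point. Take a maximal $u\in\cD$ such that
$u\le v$ and $\fM(u,w)\ne\emptyset$, and suppose that $t=v-u$ is not
zero. With $(i,a)$ as in Lemma~\ref{lem:num}, we have
\[
(w-Cu)(i,a)=(w-Cv)(i,a)+(Ct)(i,a)>0.
\]
Take a stable point of dimension $u$. As the Euler characteristic of
$C_{i,a}$ is positive, there is a vector $\eta\in\Ker\tau_{i,a}$ outside
$\im\sigma_{i,a}$.

Add a new basis vector $e$ to $V_i(a\eps)$. Define $B$ and $\beta$ on $e$
by $\sigma_{i,a}(e)=\eta$, and keep the values of $B,\alpha,\beta$ on the
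old vectors. The equation $\mu=0$ still holds on the old vectors, and it
holds on $e$ because $\tau_{i,a}(\eta)=0$. All the maps $\sigma$ remain
injective. Thus we have a stable point, whose dimension is $u$ increased
by one at $(i,a\eps)$. Since $t(i,a\eps)>0$, this contradicts the choice
of $u$.
\end{proof}

The next lemma is a graded form of an argument in \cite{N1}. We regard
$\mu$ as a map from $\bE$ to the space $\Hom^{(-2)}(V,V)$ of linear maps
sending each $V_i(b)$ to $V_i(b\eps^{-2})$.

\begin{lemma}\label{lem:surj}
Let $p=(B,\alpha,\beta)$ be a stable point, and let $V'\subset V$ be a
graded subspace containing the images of $B$ and $\alpha$. Let
$\bE'\subset\bE$ consist of the $(\dot B,\dot\alpha,\dot\beta)$ such that
$\dot B$ and $\dot\alpha$ take values in $V'$. Then $d\mu_p$ maps $\bE'$
onto $\Hom^{(-2)}(V,V')$. In particular $\mu^{-1}(0)$ is smooth at $p$,
with tangent space $\Ker d\mu_p$.
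\end{lemma}
\begin{proof}
The $i$-th component of $d\mu_p(\dot B,\dot\alpha,\dot\beta)$ is
\[
\sum_{j\sim i}s_{ij}(\dot B_{ij}B_{ji}+B_{ij}\dot B_{ji})
+\dot\alpha_i\beta_i+\alpha_i\dot\beta_i .
\]
On $\bE'$ it takes values in $V'$. By the trace pairing, a linear form on
$\Hom^{(-2)}(V,V')$ is a homogeneous linear map $\phi\colon V'\to V$.
Assume that this form vanishes on $d\mu_p(\bE')$. Varying $\dot B$ gives
$B\phi=\phi B$ on $V'$, and varying $\dot\alpha$ gives $\beta\phi=0$. So
$\im\phi$ is a $B$-invariant graded subspace of $\Ker\beta$, and
$\phi=0$. For the last assertion, take $V'=V$.
\end{proof}

\begin{lemma}
Assume $w-Cv\ge0$. A stable point $p$ at which the sum of the ranks of
the $\tau_{i,a}$ is maximal is regular.
\end{lemma}
\begin{proof}
Suppose that $\tau_{i,a}$ is not surjective. Let $V'$ be the sum of the
images of all the maps $\tau$, that is, of $B$ and $\alpha$. Choose
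$e\in V_i(a\eps^{-1})$ outside $V'$. We have
\[
\dim(\Ker\tau_{i,a}/\im\sigma_{i,a})
=(w-Cv)(i,a)+\dim\Coker\tau_{i,a}>0 .
\]
So there is a linear form $\lambda$ on the middle term of $C_{i,a}$ which
vanishes on $\im\sigma_{i,a}$ but not on $\Ker\tau_{i,a}$.

The maps $\tau$ and $\beta$ form a system of linear coordinates on $\bE$.
Define $\delta_0\in\bE$ by $\dot\tau_{i,a}=e\otimes\lambda$, all the
other coordinates being zero. We have $d\mu_p=\dot\tau\sigma+\tau\dot\sigma$,
and the first term vanishes on $\delta_0$. Hence $d\mu_p(\delta_0)$ takes
values in $V'$. By Lemma~\ref{lem:surj}, there is $\delta_1\in\bE'$ such
that $\delta_0+\delta_1$ is tangent at $p$ to a smooth curve in
$\mu^{-1}(0)$.

The derivative of $\tau_{i,a}$ along this curve induces a map
$\Ker\tau_{i,a}\to\Coker\tau_{i,a}$. The vector $\delta_1$ does not
contribute to it, so it is the non-zero map given by $e\otimes\lambda$.
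Therefore the rank of $\tau_{i,a}$ is strictly larger at the general
points of the curve near $p$. These points are stable, and the other
ranks do not decrease. This contradicts the choice of $p$.
\end{proof}

Together with Lemma~\ref{lem:nonempty}, this proves
Theorem~\ref{th:exist}.

\section{Classes of points}\label{sec:point}
In this section we fix $m=Y^w$ with $w\in\cD$. If $\fM(v,w)$ is not
empty, it is connected by Corollary~\ref{cor:taut}. So all its points
have the same class in $H_0(\fM(v,w))$. We denote this class by
$\xi_v\in M(m)$.

\subsection{Standard submodules}

\begin{proposition}\label{prop:emb}
Let $v\in\cD$ be such that $m'=mA^{-v}$ is dominant. Then there is an
injective homomorphism $M(m')\to M(m)$ sending an $\ell$-highest weight
generator to $\xi_v$.
\end{proposition}
\begin{proof}
Set $w'=w-Cv$. By Theorem~\ref{th:exist}, there is a regular point
$p\in\fM(v,w)$. Set $x=\pi(p)$, and consider the maps induced by the
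inclusions of the two fibers:
\[
M_x\longrightarrow H_*(\fM(w))\xleftarrow{\ \sim\ }M_0 .
\]
Since $\pi$ is proper, a Borel--Moore class of
$\fM(w)\times_{X_0}\fM(w)$ acts by convolution also on the ordinary
homology of $\fM(w)$, and both maps commute with convolution. By
Theorem~\ref{th:N}\,(i), we obtain a homomorphism of $U$-modules
$\iota\colon M_x\to M(m)$. It sends $[p]$ to $\xi_v$. By
Theorem~\ref{th:N}\,(iii), $M_x$ is isomorphic to $M(m')$.

The transpose of $\iota$ is the restriction map
\[
H^*(\fM(w))\longrightarrow H^*(\pi^{-1}(x))\simeq H^*(\fL(w')).
\]
It is the direct sum over $u\in\cD$ of the algebra homomorphisms
\[
H^*(\fM(v+u,w))\longrightarrow H^*(\fL(w')\cap\fM(u,w'))
\simeq H^*(\fM(u,w')),
\]
extended by zero on the other components. By Theorem~\ref{th:N}\,(iii),
they send $\ch_k(V_i(a))$ to $\ch_k(V_i(a))$ for $k>0$. So they are
surjective by Corollary~\ref{cor:taut} applied to $w'$. Hence $\iota$ is
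injective.
\end{proof}

\subsection{Eigenvectors}

\begin{lemma}\label{lem:eigen}
\hfill
\begin{enumerate}
\item A common eigenvector of the $D_{i,r}$ in $M(m)$ is a multiple of
some $\xi_v$.
\item If $\eps$ is non-resonant, an eigenvector of $U^0$ in $M(m)$ is a
multiple of some $\xi_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Corollary~\ref{cor:taut}, such a vector is an eigenvector of
$\cR$. Hence it lies in one summand of \eqref{eq:dec}, and it is killed
by the cohomology of positive degree, which is nilpotent. So it belongs
to $H_0(\fM(v,w))$.

(ii) The summands of \eqref{eq:dec} now have distinct $\ell$-weights, so
the vector lies in one of them, say $H_*(\fM(v,w))$. Let $\cR'$ be the
subalgebra of $H^*(\fM(v,w))$ generated by the classes in
Theorem~\ref{th:N}\,(iv). The functions $r\mapsto a^rr^k$ on $\Z_{>0}$
are linearly independent. Hence $\cR'$ contains all the $\ch_k(C_{i,a})$.
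For $k>0$ we have
\[
-\ch_k(C_{i,a})=\ch_k(V_i(a\eps))+\ch_k(V_i(a\eps^{-1}))
-\sum_{j\sim i}\ch_k(V_j(a)).
\]
Thus $C$ kills the finitely supported function
$(i,a)\mapsto\ch_k(V_i(a))$ with values in the vector space
$H^*(\fM(v,w))/\cR'$. Since $C$ is injective, this function is zero. By
Corollary~\ref{cor:taut} we get $\cR'=H^*(\fM(v,w))$, and we conclude as
in (i).
\end{proof}

\subsection{Degeneration to a point}
Lemma~\ref{lem:eigen}\,(ii) fails for resonant $\eps$. The following
proposition, valid for all $\eps$, will take its place.

\begin{proposition}\label{prop:dim}
Let $m'$ be a dominant monomial, and let $\xi$ be a non-zero vector in
the $\ell$-weight space of $M(m)$ attached to $m'$. Then
\[
\dim U^-\xi\ge\dim M(m').
\]
\end{proposition}
\begin{proof}
Let $\cN\subset\End(M(m))$ be the algebra in Theorem~\ref{th:N}\,(v). For
any weight vector $\eta$ we have $\cN\eta=U^-\eta$. We first show that
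\begin{equation}\label{eq:norm}
[D_{j,r},\cN]\subset\cN.
\end{equation}
The operator $D_{j,r}$ is the multiplication by $\psi^r(V_j)$, and it
commutes with the projections to the weight spaces. On $P_{i,n}$ we have
\[
\psi^r(V_j)-\psi^r(V'_j)=\delta_{ij}\,\psi^r(V/V').
\]
So, by the projection formula, the commutator of $D_{j,r}$ with the
convolution by $\mathcal L\otimes F(V/V')$ is $\delta_{ij}$ times the
convolution by $\mathcal L\otimes F(V/V')\otimes\psi^r(V/V')$. This is
again one of the generators of $\cN$, which proves \eqref{eq:norm}.

Let $G$ be the identity component of the group of units $g\in\cR$ such
that $g\cN g^{-1}=\cN$. It is a connected commutative linear algebraic
group. By \eqref{eq:norm}, its Lie algebra contains all the $D_{j,r}$.

Let $E$ be the $\ell$-weight space attached to $m'$. It is a sum of
summands of \eqref{eq:dec}, so it is $G$-stable. It lies in a single
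weight space. Consider
\[
Z=\{\,\C\eta\in\mathbb P(E)\ ;\ \dim\cN\eta\le\dim\cN\xi\,\}.
\]
This set is non-empty. It is closed, being defined by a rank condition.
It is $G$-stable, because $\cN g\eta=g\cN\eta$. By Borel's fixed point
theorem, $Z$ contains a $G$-stable line. By
Lemma~\ref{lem:eigen}\,(i), this line is $\C\xi_v$ for some $v$, and
$mA^{-v}=m'$ since $\xi_v\in E$. Now Proposition~\ref{prop:emb} gives
\[
\dim U^-\xi\ge\dim U^-\xi_v=\dim M(m').\qedhere
\]
\end{proof}

\section{Main theorem}\label{sec:main}
Together with Lemma~\ref{lem:res}, the following result gives the theorem
of the introduction. We recall that $\eps\in\C^\times$ is arbitrary.

\begin{theorem}\label{th:main}
Let $m$ and $m'$ be dominant monomials.
\begin{enumerate}
\item Every non-zero homomorphism $M(m')\to M(m)$ is injective.
\item The following conditions are equivalent.
\begin{itemize}
\item[(a)] $m'\le m$.
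\item[(b)] $\Hom_U(M(m'),M(m))\ne0$.
\item[(c)] $L(m')$ is a composition factor of $M(m)$.
\item[(d)] $m'$ is an $\ell$-weight of $M(m)$.
\end{itemize}
\item We have
\[
\dim\Hom_U(M(m'),M(m))\ge\sharp\{v\in\cD\,;\,m=m'A^v\}.
\]
If $\eps$ is non-resonant, the two sides are equal and are at most $1$.
If $\eps$ is resonant, the right hand side exceeds $1$ for some $m$ and
$m'$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $\xi$ be the image of an $\ell$-highest weight generator of
$M(m')$. It is a non-zero vector of $\ell$-weight $m'$. By
Proposition~\ref{prop:dim}, the image of the homomorphism has dimension
at least $\dim M(m')$.

(ii) Proposition~\ref{prop:emb} shows that (a) implies (b). The
implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are clear, and (d)
implies (a) by \eqref{eq:dec}.

(iii) The vectors $\xi_v$ are linearly independent, so the inequality
follows from Proposition~\ref{prop:emb}. Assume that $\eps$ is
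non-resonant. Then there is at most one $v$ with $m=m'A^v$. A
homomorphism is determined by the image of the generator, which is a
multiple of $\xi_v$ by Lemma~\ref{lem:eigen}\,(ii), and is zero if there
is no such $v$.

Assume that $\eps$ is resonant. Then $Cv_1=Cv_2$ for some $v_1\ne v_2$ in
$\cD$. Choose $w\in\cD$ with $w\ge Cv_1$, and take $m=Y^w$ and
$m'=mA^{-v_1}=mA^{-v_2}$.
\end{proof}

We call a dominant monomial \emph{minimal} if it is minimal for $\le$
among the dominant monomials.

\begin{corollary}\label{cor:irr}
The module $M(m)$ is irreducible if and only if $m$ is minimal.
\end{corollary}
\begin{proof}
This follows from Theorem~\ref{th:main}\,(ii), since the $\ell$-weight
$m$ has multiplicity one in $M(m)$.
\end{proof}

\begin{corollary}
Up to isomorphism, the simple submodules of $M(m)$ are the standard
modules $M(m')$ with $m'$ minimal and $m'\le m$. If $\eps$ is
non-resonant, then
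\[
\soc M(m)\simeq\bigoplus_{m'\le m,\ m'\text{ minimal}}M(m').
\]
\end{corollary}
\begin{proof}
If $L(m')$ is a submodule of $M(m)$, the composition
$M(m')\to L(m')\to M(m)$ is injective by Theorem~\ref{th:main}\,(i). So
$M(m')$ is irreducible, and $m'$ is minimal. The converse and the
multiplicities are given by Theorem~\ref{th:main}\,(ii), (iii).
\end{proof}

\begin{corollary}
Assume that $\eps$ is non-resonant. Then the submodules of $M(m)$ which
are isomorphic to standard modules, ordered by inclusion, form a poset
isomorphic to that of the dominant monomials $m'\le m$.
\end{corollary}
\begin{proof}
For each dominant $m'\le m$ there is exactly one submodule isomorphic to
$M(m')$. If $m''\le m'$, this submodule contains a copy of $M(m'')$,
which must be the unique one. The converse follows from
Theorem~\ref{th:main}\,(ii).
\end{proof}

\begin{remark}
The simplest resonant case is $\g=\mathfrak{sl}_2$ with $\eps^2=-1$.
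There $A_{\eps}=A_{-\eps}=Y_1Y_{-1}$, and the four-dimensional module
$M(Y_1Y_{-1})$ contains two copies of the trivial module.
\end{remark}

\section{Fundamental representations at roots of unity}\label{sec:fund}
The module $M(Y_{k,a})$ is irreducible if $\eps$ is not a root of unity,
or if the fundamental weight $\varpi_k$ is minuscule. In the other cases,
Corollary~\ref{cor:irr} turns its irreducibility into a finite problem on
linear inequalities. We solve this problem for the classical types, where
only the nodes $2\le k\le n-2$ of $D_n$ remain. We number the nodes so
that $n-1$ and $n$ are the spin nodes.

\begin{theorem}
Let $\g$ be of type $D_n$ and $2\le k\le n-2$. Assume that $\eps^2$ has
finite order $l$. Then $M(Y_{k,a})$ is reducible if and only if one of
the following conditions holds.
\begin{enumerate}
\item $l$ divides $n-k+j-1$ for some integer $j$ with $1\le j\le k/2$.
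\item $l$ is even and $l\le k$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume $a=1$. We have to decide whether $Y_{k,1}A^{-v}$ is
dominant for some non-zero $v\in\cD$. The dominant weights below
$\varpi_k$ are the $\varpi_{k-2j}$ with $1\le j\le k/2$, where
$\varpi_0=0$. Fix such a $j$, and set $r=n-k\ge2$ and $N=2j+r$. The
difference $\varpi_k-\varpi_{k-2j}$ is supported on the nodes greater
than $k-2j$. They form a diagram of type $D_N$, and we rename them
$1,\dots,N-2,+,-$. The coefficient of the first node is $1$.

We regard the restriction of $v$ to a node $p$ as an element $v_p$ of the
group ring $\Z[\C^\times]$. Let $z$ be the group element $\eps$, and set
$[p]=z^{p-1}+z^{p-3}+\dots+z^{1-p}$, with $[0]=0$. Put $v_0=0$ and
$v_{N-1}=v_++v_-$. Then $Y_{k,1}A^{-v}$ is dominant of weight
$\varpi_{k-2j}$ if and only if $v$ is supported on these nodes and
\begin{align}
[2]v_p-v_{p-1}-v_{p+1}&=\delta_{p,2j}\qquad(1\le p\le N-2),
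\label{eq:chain}\\
[2]v_+=[2]v_-&=v_{N-2}.\label{eq:spin}
\end{align}
In that case $v_1$ is a single group element $b$, and \eqref{eq:chain} is
equivalent to
\begin{equation}\label{eq:sol}
\begin{aligned}
v_p&=[p]\,b&&(0\le p\le2j),\\
v_{2j+u}&=[2j+u]\,b-[u]&&(0\le u\le r-1).
\end{aligned}
\end{equation}

Suppose that there is a non-negative solution. By \eqref{eq:spin} we have
$[2]v_{N-1}=2v_{N-2}$. Since $[2][p]-2[p-1]=z^p+z^{-p}$, this reads
\[
(z^{N-1}+z^{1-N})\,b=z^{r-1}+z^{1-r}.
\]
Hence, in $\C^\times$, we have $b^2=1$, and $b$ is $\eps^{-2j}$ or
$\eps^{-2(j+r-1)}$.

If $b=1$, then $l$ divides $j+r-1$ or $j$. In the latter case
$l\le k/2$, so $l$ divides one of the $\lfloor k/2\rfloor$ consecutive
integers in (i). Thus (i) holds in both cases.

If $b=-1$, the non-negativity of $v_{2j+1}=[2j+1]\,b-1$ shows that
$\eps^{2p}=-1$ for some $p$ with $|p|\le j$. So $l$ is even and
$l\le2j$, and (ii) holds.

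Conversely, assume that $l$ divides $j+r-1$. Take $b=1$. Then
\eqref{eq:sol} gives $v_{2j+u}=[j](z^{j+u}+z^{-j-u})$, which is
non-negative. Set $v_\pm=[j]z^{\pm(j+r-1)}$. Their sum is $v_{N-1}$, and
\eqref{eq:spin} follows from $z^{2(j+r-1)}=1$.

Finally, assume that $l=2j\le k$. Take $b=z^{2j}$, and set
$c=1+z^4+\dots+z^{4(j-1)}$. Then \eqref{eq:sol} gives
$v_{2j+u}=z^{u+1}(1+z^2)c$. Set $v_+=z^rc$ and $v_-=z^{r+2}c$. Their sum
is $v_{N-1}$, and \eqref{eq:spin} follows from $z^4c=c$.
\end{proof}

\section{The non-simply-laced case}
We show that the hypothesis on $\g$ cannot be removed. Let $\g$ be of
type $B_2$, with the long node $1$ and the short node $2$, and let $\eps$
be transcendental. Then
\[
A_{1,a}=Y_{1,a\eps^2}Y_{1,a\eps^{-2}}
Y_{2,a\eps}^{-1}Y_{2,a\eps^{-1}}^{-1},\qquad
A_{2,a}=Y_{2,a\eps}Y_{2,a\eps^{-1}}Y_{1,a}^{-1}.
\]
The fundamental representations have dimensions $5$ and $4$. By a theorem
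of M.~Kashiwara \cite[\S9]{K}, a suitably ordered tensor product of
fundamental representations is generated by its $\ell$-highest weight
vector. These products are the standard modules $M(m)$ in this type.

Consider the dominant monomials
\[
m=Y_{1,\eps^2}Y_{1,\eps^{-2}},\qquad
m'=Y_{2,\eps}Y_{2,\eps^{-1}},\qquad m''=Y_{1,1}.
\]
We have $m=m'A_{1,1}$ and $m'=m''A_{2,1}$. By the $T$-system (\cite{H}),
the $25$-dimensional module $M(m)$ has exactly two composition factors.
They are the Kirillov--Reshetikhin modules $L(m)$ and $L(m')$, of
dimensions $14$ and $11$. Since $L(m)$ is the head of $M(m)$, the module
$L(m')$ is a submodule.

As $\dim M(m')=16$, the composition $M(m')\to L(m')\to M(m)$ is non-zero
and not injective. Moreover $m''\le m$, while $L(m'')$ is not a
composition factor of $M(m)$. Thus both (i) and (ii) of
Theorem~\ref{th:main} fail in type $B_2$.

\end{document}
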